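\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[right=2cm,left=2cm,height=23cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usetikzlibrary{patterns}
\usepackage{hyperref}

\newtheorem{THE}{Theorem}
\newtheorem{LEM}{Lemma}
\newtheorem*{FCT}{Fact}
\newtheorem*{PROP}{Proposition}
\newtheorem*{COR}{Corollary}
\numberwithin{equation}{section}

\def\Babs{\beta_{a,b}^{-s}}
\def\EE{\mathbb{E}}
\def\NN{\mathbb{N}}
\def\DD{\mathcal{D}}
\def\GG{\mathcal{G}}
\def\MM{\mathcal{M}}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}
\def\elaw{\stackrel{d}{=}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Inverse Beta distributions and generalized Gamma convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every negative power $\Babs$ of a Beta random variable is, up to a shift, the independent sum of $\lceil b\rceil-1$ exponential variables and one exponential mixture. We then study when $\Babs$ is a generalized Gamma convolution. Unless $1/2<a+b<1$ and $1/4\le s<1/2$, this happens if and only if $b$ is an integer or $s\ge\max(1/4,1-a-b)$. In particular the critical exponent is $1/4$ for every non-integer $b>1$, which disproves a conjecture of Bosch and Simon and gives its sharp form. For the remaining parameters the above condition is not sufficient, and we give an exact analytic criterion. As an application, the power $q$ of a positive $\alpha$-stable variable is a generalized Gamma convolution for all $q\ge\alpha/4$.
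\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper continues the study, begun by Bosch and Simon \cite{BS}, of the negative powers of the random variable $\beta_{a,b}$ with density
$$\frac{\Ga(a+b)}{\Ga(a)\Ga(b)}\,x^{a-1}(1-x)^{b-1},\qquad 0<x<1.$$
The main result of \cite{BS} is that $\Babs$ is infinitely divisible for all $a,b,s>0$, and self-decomposable exactly when $2a+b+s+bs\ge1$. The corresponding problem for generalized Gamma convolutions was left open. Recall that a non-negative random variable $Y$ is a generalized Gamma convolution, $Y\in\GG$ for short, if
$$-\log\EE[e^{-\la Y}]\;=\;d\la\,+\int_0^\infty(1-e^{-\la x})\,\frac{k(x)}{x}\,dx,\qquad\la\ge0,$$
with $d\ge0$ and $k$ completely monotone (CM). We refer to \cite{Bd,S} for background. Throughout, the variables in a sum or a product are independent, $\gamma_\delta$ is a standard Gamma variable with shape $\delta$, $\NN=\{1,2,\ldots\}$, and
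$$p\;=\;1/s,\qquad c\;=\;p(a+b-1).$$

Let us review what is known. Jedidi and Simon conjectured that $\Babs\in\GG$ for $s\ge1$, see Conjecture 3.2 in \cite{JS}. It was shown in \cite{BS} that $\Babs\in\GG$ when $b\in\NN$, and that $\Babs-1$ has a hyperbolically completely monotone (HCM) density for certain parameters which, if $b\neq1$, all have $s\ge1/2$. Section 3.1 of \cite{BS} gives counterexamples with $b,s<1$, asks for a characterization, and conjectures that $\Babs\in\GG$ whenever $b\vee s\ge1$. More recently, Wang proved that $\Babs\in\GG$ for $b>1$ and $s\ge1/2$, and for part of the range $b<1<s$, see Lemma 3.1 in \cite{W}. Finally, proofs of Bondesson's conjecture that $\GG$ is stable under powers $q\ge1$ have been proposed by Sj\"odin \cite{Sj} and by Wang and Yin \cite{WY}. This stability implies the conjecture of \cite{JS}, but it only propagates the $\GG$-property towards larger exponents, and we will not use it. To our knowledge, no case with $b\notin\NN$ and $s<1/2$ was known to be in $\GG$, and no case with $b>1$ was known not to be.

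Our first result refines the infinite divisibility of $\Babs$ on the whole range of parameters. Denote by $\MM$ the class of exponential mixtures, that is, of positive random variables with a CM density. With the usual Pochhammer symbol, set
\begin{equation}\label{P}
P(t)\;=\;\sum_{k\ge0}\frac{(1-b)_k}{k!}\,\frac{t^{p(a+k)}}{\Ga(1+p(a+k))},\qquad t>0.
\end{equation}

\begin{THE}
Let $a,b,s>0$ and $n=\lceil b\rceil-1$. The function $P$ has exactly $n$ zeros $\tau_1<\dots<\tau_n$ on $(0,\infty)$, and
$$\Babs\;\elaw\;1\,+\,\frac{L_1}{\tau_1}\,+\cdots+\,\frac{L_n}{\tau_n}\,+\,M,$$
where the $L_j$ are standard exponential and $M\in\MM$. In particular, $\Babs$ is infinitely divisible and its L\'evy measure has a CM density.
\end{THE}

The case $n=0$ is Theorem 1 in \cite{BS}. The last assertion could also be extracted from Proposition 2.2 in \cite{W} with the help of the factorization \eqref{fact} below, but the finite decomposition seems to be new.

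We now come to our main result. Introduce the set
$$\DD\;=\;\{(a,b,s):\ 1/2<a+b<1\ \text{ and }\ 1/4\le s<1/2\}.$$

\begin{THE}
For all $a,b,s>0$ with $(a,b,s)\notin\DD$, one has
$$\Babs\in\GG\quad\Longleftrightarrow\quad b\in\NN\quad\text{or}\quad s\,\ge\,\max(1/4,\,1-a-b).$$
The direct implication also holds on $\DD$.
\end{THE}

\begin{center}
\begin{tikzpicture}[x=6cm,y=2.6cm]
\fill[pattern=north east lines] (1,0)--(1.2,0)--(1.2,1.5)--(0.25,1.5)--(0.25,1)--(0.5,1)--(0.5,0.5)--cycle;
\fill[gray!35] (0.25,1)--(0.5,1)--(0.5,0.5)--(0.25,0.75)--cycle;
\draw (1,0)--(0.5,0.5)--(0.5,1)--(0.25,1)--(0.25,1.5);
\draw[->] (0,0)--(1.28,0) node[below] {$s$};
\draw[->] (0,0)--(0,1.6) node[left] {$a+b$};
\foreach \x/\l in {0.25/{1/4},0.5/{1/2},1/{1}} \draw (\x,0.02)--(\x,-0.02) node[below] {$\l$};
\foreach \y/\l in {0.5/{1/2},1/{1}} \draw (0.01,\y)--(-0.01,\y) node[left] {$\l$};
\end{tikzpicture}

The case $b\notin\NN$. Hatched: in $\GG$. White: not in $\GG$. Grey: see Theorem 3.
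\end{center}

\medskip

On $\DD$ we do not obtain a description in closed form, and Section 3.1 explains why we do not expect one. We do have an exact criterion. For $b<1$ and $s\ge1/4$ set, with principal branches,
\begin{equation}\label{H}
H(t)\;=\;\frac1{2\pi\ii}\int_{1/2-\ii\infty}^{1/2+\ii\infty}e^{ty}\,y^{-c-1}(1-y^p)^{b-1}\,dy,\qquad t>0.
\end{equation}

\begin{THE}
Let $b<1$ and $1/4\le s<1/2$.
\begin{enumerate}
\item One has $\Babs\in\GG$ if and only if $H/P$ is non-increasing on $(0,\infty)$.
\item There exists $a_*(b,s)\in[0,\min(1-b,5/4-s)]$ such that $\Babs\in\GG$ if and only if $a\ge a_*(b,s)$.
\item If $\Babs\in\GG$, then $a+b+s>1$. If moreover $s=1/4$, then $4a+5b\ge4$.
\end{enumerate}
\end{THE}

By (3), for every value of $a+b$ in $(1/2,1)$, and for every value of $s$ in $[1/4,1/2)$, there are parameters at which the equivalence of Theorem 2 fails. Hence none of the four bounds defining $\DD$ can be improved.

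Let $Z_\alpha$ be the positive stable random variable with Laplace transform $e^{-\la^\alpha}$, $0<\alpha<1$.

\begin{COR}
\begin{enumerate}
\item If $a+b\ge1$ and $b\notin\NN$, then $\Babs\in\GG$ if and only if $s\ge1/4$.
\item One has $\Babs\in\GG$ for all $a,b>0$ and $s\ge1$.
\item One has $Z_\alpha^q\in\GG$ for all $\alpha\in(0,1)$ and $q\ge\alpha/4$.
\end{enumerate}
\end{COR}

Part (1) shows that the conjecture of \cite{BS} fails for every non-integer $b>1$, and says exactly where. Part (2) is the conjecture of \cite{JS}, obtained here independently of \cite{Sj,WY}. Part (3) was known for $q\ge\alpha/2$, see \cite{BS2} and Theorem 1.1 in \cite{W}. Below $\alpha/2$ and for $1/\alpha\notin\NN$, even self-decomposability is listed as open in \cite{W}.

Let us say a word on the methods. Theorem 1 comes from Descartes' rule of signs. The necessary condition in Theorem 2 comes from a branch point at $e^{2\pi\ii s}$, which lies in the right half-plane when $s<1/4$. The main work is the sufficiency for $1/4\le s<1/2$. We reduce it to the case $a+b=1$, where $H$ is a scale mixture of a Mittag-Leffler remainder, and we separate the logarithmic derivatives of $H$ and $P$ by an explicit function. The proofs occupy Section 2, and Section 3 contains some complements.

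\section{Proofs}

We write $X=\Babs$. Its density on $(1,\infty)$ is $Cw(y)$, with $C=p\,\Ga(a+b)/(\Ga(a)\Ga(b))$ and
$$w(y)\;=\;y^{-pa-1}(1-y^{-p})^{b-1}\;=\;y^{-c-1}(y^p-1)^{b-1}.$$

\subsection{Proof of Theorem 1}
By the binomial series and Fubini's theorem, the density of $X-1$ is the absolutely convergent integral
\begin{equation}\label{lap}
f(x)\;=\;Cw(1+x)\;=\;C\int_0^\infty e^{-(1+x)t}P(t)\,dt,\qquad x>0.
\end{equation}
Since $n<b\le n+1$, the sequence $\{(1-b)_k\}$ has $n$ sign changes. Now $t^{-pa}P(t)$ is an entire function of $t^p$, so by Descartes' rule for power series (Part V, Chapter 1 in \cite{PS}) the function $P$ has at most $n$ positive zeros, counted with multiplicity. Let $\tau_1<\dots<\tau_d$ be those of odd multiplicity. As $P$ is positive near zero, the function
$$f_d(x)\;=\;\prod_{j=1}^d\Big(1+\frac1{\tau_j}\frac{d}{dx}\Big)f(x)\;=\;C\int_0^\infty e^{-(1+x)t}P(t)\prod_{j=1}^d\Big(1-\frac t{\tau_j}\Big)\,dt$$
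is CM and not identically zero. On the other hand $x^{1-b}f(x)$ is analytic at zero, so that $f^{(j)}(x)=O(x^{b-1-j})$ as $x\to0$. If $d<n$ this gives $f_d(0+)=0$, which is impossible. Hence $d=n$, and $P$ has no other zero.

The same estimate shows that $f^{(j)}(0+)=0$ for $j<n$ and that $f^{(n)}$ is integrable at zero. Integrating by parts, we get
$$\int_0^\infty e^{-\la x}f_n(x)\,dx\;=\;\EE[e^{-\la(X-1)}]\,\prod_{j=1}^n\Big(1+\frac\la{\tau_j}\Big),\qquad\la>0.$$
Letting $\la\to0$ shows that $f_n$ is the density of some $M\in\MM$, and the decomposition follows. By Steutel's theorem (Theorem 51.12 in \cite{S}), there is a measurable $\eta:(0,\infty)\to[0,1]$ such that
\begin{equation}\label{steutel}
-\log\EE[e^{-\la M}]\;=\;\int_0^\infty\Big(\frac1t-\frac1{t+\la}\Big)\eta(t)\,dt.
\end{equation}
Therefore $X$ is infinitely divisible with the CM L\'evy density $\int_0^\infty e^{-xt}\big(\eta(t)+\sharp\{j:\tau_j\le t\}\big)dt$.
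\qed

\subsection{Proof of Theorem 2}
We will use the following known results.

\begin{FCT}
\begin{enumerate}
\item[(a)] The class $\GG$ is stable under convergence in law (Theorem 3.1.5 in \cite{Bd}) and under independent products (Theorem 1 in \cite{Bp}).
\item[(b)] If $Y\in\GG$ has a density $f$ with $f(x)\sim Kx^{b-1}$ as $x\to0+$ for some $K,b>0$, then $x^{1-b}f(x)$ is CM (Theorems 4.1.1 and 4.1.4 in \cite{Bd}).
\item[(c)] A positive random variable is in $\GG$ if and only if its Laplace transform $\Phi$ is HCM, which means that $\Phi(uv)\Phi(u/v)$ is CM in $v+1/v$ for every $u>0$ (Theorem 6.1.1 in \cite{Bd}).
\item[(d)] One has $\Babs\in\GG$ if $b\in\NN$, and also if $b<1$, $1/2\le s<1$ and $a+b+s\ge1$ (Section 3.1 and Theorem 2 in \cite{BS}).
\end{enumerate}
\end{FCT}

By (d) we may suppose $b\notin\NN$.

\subsubsection{The necessary condition}\label{nec}
Suppose $X\in\GG$. As observed in Section 3.1 of \cite{BS}, Fact (b) applied to $X-1$ shows that
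\begin{equation}\label{g}
g(y)\;=\;(y-1)^{1-b}w(y)\;=\;y^{-c-1}\Big(\frac{y^p-1}{y-1}\Big)^{b-1}
\end{equation}
is CM on $(1,\infty)$. It is thus the Laplace transform of a positive measure. The abscissa of convergence of such a transform is a singular point (Theorem II.5b in \cite{Wi}), whereas the right-hand side of \eqref{g} is real-analytic on $(0,\infty)$. So the transform converges for $\Re y>0$. Consequently $g$ is CM on $(0,\infty)$ and extends holomorphically to the right half-plane, with
\begin{equation}\label{maj}
|g(y)|\;\le\;g(\Re y).
\end{equation}
Since $g$ is non-increasing and $g(y)\sim y^{-c-1}$ as $y\to0+$, we must have $c+1\ge0$, that is $s\ge1-a-b$.

Next, if $p\ge4$, the function $(y^p-1)/(y-1)$ is holomorphic and zero-free in the sector $|\arg y|<2\pi/p$, and has a simple zero at $\omega=e^{2\pi\ii/p}$. Hence there is $K>0$ such that
\begin{equation}\label{branch}
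|g(y)|\;\sim\;K|y-\omega|^{b-1}\qquad\text{as $y\to\omega$ within the sector.}
\end{equation}
If $p>4$, then $\Re\omega>0$ and $g$ is holomorphic at $\omega$, which forces $b\in\NN$. Therefore $s\ge1/4$.

\subsubsection{Reductions, and the case $s\ge1/2$}
Assume now that $s\ge\max(1/4,1-a-b)$ and $(a,b,s)\notin\DD$. Then either $s\ge1/2$, or $1/4\le s<1/2$ and $a+b\ge1$. If $b>1$, we use as in \cite{W} the classical factorization
\begin{equation}\label{fact}
\Babs\;\elaw\;\beta_{a,n}^{-s}\times\beta_{a+n,b-n}^{-s},\qquad n=\lceil b\rceil-1.
\end{equation}
The first factor is in $\GG$, and the two parameters of the second add up to $a+b>1$. By Fact (a), it is enough to treat $b<1$. The case $1/2\le s<1$ is then Fact (d). For $s\ge1$ we use the next lemma, which may be compared with Theorem 3 in \cite{Bp}.

\begin{LEM}\label{Lphi}
If the function
$$\phi(y)\;=\;\frac{(y-1)\,y^{-pa-1}}{1-y^{-p}}$$
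is CM on $(1,\infty)$, then $\Babs\in\GG$ for every $b>0$.
\end{LEM}

\begin{proof}
By Section 2.1 in \cite{BS}, we can write $\log X=Y_1$ where $\{Y_t\}$ is a driftless subordinator with L\'evy density
$$\frac{e^{-pau}-e^{-p(a+b)u}}{u(1-e^{-pu})}\;=\;\frac{p\,e^{-pau}}{1-e^{-pu}}\int_0^be^{-pvu}\,dv.$$
The subordinator $S_t=\sum_{r\le t}(e^{\Delta Y_r}-1)$ then has L\'evy density $k(x)/x$, where
$$k(x)\;=\;p\,\phi(1+x)\int_0^b(1+x)^{-pv}\,dv$$
is CM. Its increments are thus in $\GG$, and by Fact (a) so is $\Pi_m=\prod_{j=1}^m(1+S_{j/m}-S_{(j-1)/m})$. We have $\Pi_m\le\prod_{r\le1}(1+\Delta S_r)=X$. Moreover any finite set of jump times is separated by the partition for $m$ large, so $\liminf\Pi_m\ge X$. Hence $\Pi_m\to X$ a.s. and $X\in\GG$.
\end{proof}

Recall that the reciprocal of a Bernstein function is CM, and that
\begin{equation}\label{bern}
\frac{y(1-y^{-r})}{y-1}\;=\;\frac{\sin\pi r}{\pi}\int_0^\infty\frac{y}{y+v}\,\frac{v^{-r}}{1+v}\,dv,\qquad-1<r<1.
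\end{equation}
Taking $r=p$ shows that $y^{pa}\phi(y)$ is CM when $s>1$, and this function is constant when $s=1$. So $\phi$ is CM and $X\in\GG$ for $s\ge1$.

There remains the case $b<1$, $a\ge1-b$ and $1/4\le s<1/2$. The following lemma is an instance of the known stability of $\GG$ under size-biasing of negative order, see Chapter 6 in \cite{Bd}. We include a short proof.

\begin{LEM}\label{Lbias}
If $\Babs\in\GG$ and $a'>a$, then $\beta_{a',b}^{-s}\in\GG$.
\end{LEM}

\begin{proof}
Set $\delta=p(a'-a)$. For $\e>0$ we have $X(1+\gamma_\delta/\e)\in\GG$. By Fact (c), the function
$$\la\;\mapsto\;(\la/\e)^\delta\,\EE\big[e^{-\la X(1+\gamma_\delta/\e)}\big]\;=\;\EE\big[e^{-\la X}(X+\e/\la)^{-\delta}\big]$$
is HCM, and so is its limit $\EE[X^{-\delta}e^{-\la X}]$ as $\e\to0$. Up to a constant, this is the Laplace transform of $\beta_{a',b}^{-s}$.
\end{proof}

By this lemma and a passage to the limit $s\downarrow1/4$, we only need to consider
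\begin{equation}\label{crit}
0<a<1,\qquad b=1-a,\qquad2<p<4.
\end{equation}

\subsubsection{A monotonicity criterion}

\begin{LEM}\label{Lcrit}
Let $a>0$, $b<1$ and $s\ge1/4$. Then $X\in\GG$ if and only if $H/P$ is non-increasing on $(0,\infty)$.
\end{LEM}

\begin{proof}
Here $P>0$ and $X-1\elaw M$. The L\'evy density of $X$ is $\int_0^\infty e^{-xt}\eta(t)\,dt$ with $\eta$ as in \eqref{steutel}. By uniqueness of Laplace transforms, $X\in\GG$ if and only if $\eta$ has a non-decreasing version.

Since $p\le4$, we have $y^p\notin[0,\infty)$ in the quadrant $\{\Re y>0,\,\Im y<0\}$, so $\tilde w(y)=y^{-c-1}(1-y^p)^{b-1}$ is holomorphic there. Its boundary values are real on $(0,1)$ and equal to $-e^{\ii\pi b}w(y)$ on $(1,\infty)$. It is $O(|y-1|^{b-1})$ at $1$ and $O(|y|^{-1-pa})$ at infinity. For $\Re\la>0$ and $\Im\la>0$, Cauchy's theorem gives
$$\EE[e^{-\la X}]\;=\;Ce^{-\ii\pi b}\Big(\int_{1/2-\ii\infty}^{1/2}+\int_{1/2}^1\Big)e^{-\la y}\,\tilde w(y)\,dy.$$
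The right-hand side is holomorphic for $\Im\la>0$ and continuous for $\Im\la\ge0$. Let $F(t)$ be its value at $\la=-t<0$. The second integral is then real, and by conjugation symmetry
$$\Im\big(e^{\ii\pi b}F(t)\big)\;=\;\pi CH(t).$$
On the other hand, \eqref{lap} gives $\EE[e^{-\la X}]=Ce^{-\la}\int_0^\infty e^{-u}P(u)(u+\la)^{-1}du$. Applying Stieltjes inversion to this formula and to \eqref{steutel}, we obtain
$$\Im F(t)\;=\;-\pi CP(t)\;<\;0\qquad\text{and}\qquad F(t)\;=\;|F(t)|\,e^{-\ii\pi\eta(t)},$$
for a continuous version of $\eta$ with values in $(0,1)$. Therefore
$$\frac{H(t)}{P(t)}\;=\;\frac{\sin\pi(b-\eta(t))}{\sin\pi\eta(t)}\;=\;\sin(\pi b)\cot(\pi\eta(t))-\cos(\pi b),$$
which is a decreasing function of $\eta(t)$.
\end{proof}

\subsubsection{The case $a+b=1$}
We assume \eqref{crit} until the end of the proof, so that $c=0$. Setting
$$N(t)\;=\;\max(p,\,4t/5),$$
we will show that $H>0$ and
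\begin{equation}\label{sep}
\frac{tH'(t)}{H(t)}\;\le\;aN(t)\;\le\;\frac{tP'(t)}{P(t)},\qquad t>0.
\end{equation}
By Lemma \ref{Lcrit}, this will finish the proof.

We begin with the second inequality. Write $P=\sum A_k$ as in \eqref{P}, so that $P'=\sum B_k$ with $B_k=m_kA_k/t$ and $m_k=p(a+k)$. Since $m_k\ge pa$, we have $tP'\ge paP$, and it remains to see that $P'\ge\frac45aP$. The bound $\Ga'/\Ga\le\log$ and the concavity of the logarithm give $\Ga(m+p)/\Ga(m+1)\le(m+\frac{p+1}2)^{p-1}$. Using also $(k+1)/(a+k)\le1/a$, we get
$$\frac{(aA_k)^p}{B_k^{p-1}B_{k+1}}\;=\;a^p\,\frac{k+1}{a+k}\,\frac{\Ga(m_k+p)}{m_k^{p-1}\,\Ga(m_k+1)}\;\le\;\Big(a+\frac{(p+1)a}{2p(a+k)}\Big)^{p-1}\le\;\Big(1+\frac{p+1}{2p(k+1)}\Big)^{p-1}.$$
For $k\ge1$, the last quantity is at most $(1+\frac{p^2-1}{4p^2})^p\le(\frac54)^p$ by Bernoulli's inequality. For $k=0$ it is at most $(\frac54)^p(\frac p{p-1})^{p-1}$, because $2(3p+1)(p-1)\le5p^2$ for $p\le4$. The weighted arithmetic-geometric mean inequality now gives
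$$\tfrac45\,aA_0\;\le\;B_0+\tfrac1pB_1\qquad\text{and}\qquad\tfrac45\,aA_k\;\le\;\big(1-\tfrac1p\big)B_k+\tfrac1pB_{k+1},\quad k\ge1.$$
Summing over $k$ yields $\frac45aP\le P'$.

For the first inequality in \eqref{sep}, introduce
$$h(u)\;=\;\frac1{2\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}\frac{e^{uy}\,dy}{y(1-y^p)},\qquad u>0,$$
which does not depend on $\sigma\in(0,1)$. Euler's integral reads $(1-z)^{-a}=\EE[(1-zX^{-p})^{-1}]$ for $z\notin[1,\infty)$. On the line $\Re y=1/2$ we have $y^p\notin[1,\infty)$, and $\arg y^p\to\pm p\pi/2\notin2\pi\mathbb Z$ at infinity. So there is $\delta>0$ such that $|1-y^px|\ge\delta(1+|y|^px)$ on this line for all $x\in[0,1]$, whence $\EE|1-y^pX^{-p}|^{-1}\le\delta^{-1}(1+|y|^p)^{-a}$. We may thus apply Fubini's theorem in \eqref{H}, and a change of variable gives
\begin{equation}\label{mix}
H(t)\;=\;\EE[h(tX)].
\end{equation}
Moving the line in the definition of $h$ to the right of the pole $y=1$ and expanding in powers of $y^{-p}$, we find
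\begin{equation}\label{h1}
h(u)\;=\;\frac{e^u}p\,-\,\sum_{k\ge1}\frac{u^{pk}}{\Ga(1+pk)}\cdot
\end{equation}
Folding it instead onto the negative half-axis, across the poles $\omega=e^{2\pi\ii/p}$ and $\bar\omega$, we find
\begin{equation}\label{h2}
h(u)\;=\;1-\frac2p\Re(e^{\omega u})-\rho(u),\qquad\rho(u)\;=\;-\frac{\sin\pi p}\pi\int_0^\infty\frac{e^{-uv}\,v^{p-1}\,dv}{v^{2p}-2v^p\cos\pi p+1}\cdot
\end{equation}
These are the two classical representations of the Mittag-Leffler function. As $\Re\omega<0$, they show that $h(u)$ and $uh'(u)$ are bounded on $(0,\infty)$.

\begin{LEM}\label{Lh}
The function $h$ is positive, and $h(u)\le(u/t)^{N(t)}h(t)$ for all $0<t\le u$.
\end{LEM}

\begin{proof}
Put $\chi=-\Re\omega=\sin\big(\frac\pi2(\frac4p-1)\big)$, so that $\chi\ge\frac4p-1$. We first prove that $h>0$ on $[p,\infty)$ and
\begin{equation}\label{step}
h(t+d)\;\le\;\Big(1+\frac{4d}{5p}\Big)^ph(t),\qquad t\ge p,\ d\ge0.
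\end{equation}

Suppose $p\le3$. Then $-\rho$ is non-negative and non-increasing, and for $u\ge p$ we have $\frac2p|e^{\omega u}|\le\frac2pe^{p-4}\le\frac2{3e}<\frac14$. Hence $h\ge3/4$ and $h'\le1/4$ on $[p,\infty)$. This gives $h(t+d)\le(1+d/3)h(t)$, which implies \eqref{step}.

Suppose $p>3$. Then $\rho(u)=\int e^{-uv}\mu(dv)$ for a positive measure $\mu$ which is invariant under $v\mapsto1/v$. By \eqref{h1} we have $h''(0+)=1/p$, and so by \eqref{h2}
$$\int v^{-2}\mu(dv)\;=\;\int v^2\mu(dv)\;=\;\rho''(0+)\;=\;-\frac{1+2\Re(\omega^2)}p\;\le\;\frac13\cdot$$
For $u\ge3$ it follows that
$$0\le\rho(u)\le\frac13\sup_{v>0}v^2e^{-3v}=\frac4{27e^2}<0.021,\qquad|\rho'(u)|\le\frac13\sup_{v>0}v^3e^{-3v}=\frac1{3e^3}<0.017.$$
Moreover $\frac2p\le\frac12e^\chi$, so that $\frac2p|e^{\omega u}|\le\frac12e^{-2\chi}$ for $u\ge3$, and $|\omega-\frac58|^2=\frac{89}{64}+\frac54\chi\le\frac{89}{64}e^\chi$. On $[3,\infty)$ we deduce that $0.479\le h\le1.5$ and
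$$h'-\frac58h\;=\;-\frac58-\frac2p\Re\Big(\big(\omega-\tfrac58\big)e^{\omega u}\Big)-\rho'+\frac58\rho\;\le\;-\frac58+\frac{\sqrt{89}}{16}+0.017+0.014\;<\;0.$$
Therefore $h(t+d)/h(t)\le\min(e^{5d/8},\,3.2)$, and it is enough to bound this by $(1+4d/15)^3$, since $p>3$. For $d\ge15/8$, the latter is at least $27/8>3.2$. For $d\le15/8$, the concave function $3\log(1+4d/15)-5d/8$ is non-negative, because it vanishes at $0$ and equals $3\log\frac32-\frac{75}{64}>0$ at $15/8$. This proves \eqref{step}.

Now let $t\ge p$ and $N=N(t)$. From $t\le5N/4$ and $N\ge p$ we get
$$\Big(1+\frac dt\Big)^N\;\ge\;\Big(1+\frac{4d}{5N}\Big)^N\;\ge\;\Big(1+\frac{4d}{5p}\Big)^p,$$
so the lemma holds for $t\ge p$. Finally, \eqref{h1} gives
$$ph(u)-uh'(u)\;=\;\Big(1-\frac up\Big)e^u+\sum_{k\ge2}\frac{p(k-1)\,u^{pk}}{\Ga(1+pk)}\;\ge\;0,\qquad0<u\le p.$$
Hence $u^{-p}h(u)$ is non-increasing, and so positive, on $(0,p]$. As $N(t)=p$ on $(0,p]$, the case $t<p$ follows from this and from the case $t=p$.
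\end{proof}

By \eqref{mix} and Lemma \ref{Lh}, we have $H>0$. We differentiate \eqref{mix} and integrate by parts. The boundary terms vanish because $0<a<1$, and we obtain
$$tH'(t)\;=\;C\int_1^\infty\frac{d}{dy}\big(h(ty)-h(t)\big)\,(y^p-1)^{-a}\,dy\;=\;pa\;\EE\left[\frac{h(tX)-h(t)}{1-X^{-p}}\right].$$
With $N=N(t)\ge p$, Lemma \ref{Lh} and Bernoulli's inequality give
$$h(tX)-h(t)\;\le\;(1-X^{-N})\,h(tX)\;\le\;\frac Np\,(1-X^{-p})\,h(tX).$$
Hence $tH'(t)\le aN(t)H(t)$. This establishes \eqref{sep}, and Theorem 2.
\qed

\subsection{Proof of Theorem 3}
Part (1) is contained in Lemma \ref{Lcrit}. The existence of $a_*(b,s)$ follows from Lemma \ref{Lbias} and the stability of $\GG$ under limits, and $a_*(b,s)\le1-b$ by Theorem 2. For the other bound, set $z=y^{p/4}$ and write
$$\phi(y)\;=\;y^{-p(a+s-5/4)}\times\frac{y-1}{y^{p/2}-1}\times\frac1{z(1+z^2)}\cdot$$
The first factor is CM if $a+s\ge5/4$. The reciprocal of the second is a Bernstein function, by \eqref{bern} with $r=1-p/2$ if $p<4$, and trivially if $p=4$. The third equals $\int_0^\infty e^{-zt}(1-\cos t)\,dt$, which is CM in $y$ since $z$ is a Bernstein function of $y$. Lemma \ref{Lphi} then proves (2).

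For (3), suppose $X\in\GG$ and recall from Section \ref{nec} that $g$ is CM on $(0,\infty)$ and $a+b+s\ge1$. In case of equality, $g(y)=(1-y)^{1-b}(1-y^p)^{b-1}$ on $(0,1)$. Since $p>2$ we would have $g''(0+)=-b(1-b)<0$, a contradiction. If $s=1/4$, then $\omega=\ii$ and \eqref{branch} gives $|g(\e+\ii)|\sim K\e^{b-1}$ as $\e\to0+$, while $g(\e)\sim\e^{-c-1}$. By \eqref{maj} this forces $b+c\ge0$, which is $4a+5b\ge4$.
\qed

\subsection{Proof of the Corollary}
Parts (1) and (2) are special cases of Theorem 2. For (3) we follow the argument of \cite{BS2,W}. By Section 3.2 in \cite{BS2}, see also Section 3 in \cite{W}, there are constants $\kappa_j>0$ such that
$$Z_\alpha^\alpha\;\elaw\;\prod_{j\ge0}\kappa_j\,\beta_{1+j/\alpha,\,1/\alpha-1}^{-1},$$
the product being a.s. convergent. Raise this identity to the power $s=q/\alpha\ge1/4$. Every factor is in $\GG$ by Theorem 2, and we conclude by Fact (a).
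\qed

\section{Further remarks}

\subsection{On the exceptional set $\DD$}
The condition of Lemma \ref{Lphi} is sharp in the following sense. Let $E_{p,r}(z)=\sum_{k\ge0}z^k/\Ga(r+pk)$ be the two-parameter Mittag-Leffler function.

\begin{PROP}
For $a,s>0$, the following are equivalent.
\begin{enumerate}
\item $\Babs\in\GG$ for all $b>0$.
\item $\Babs\in\GG$ along a sequence $b\to0$.
\item $E_{p,pa}(t^p)\ge t\,E_{p,pa+1}(t^p)$ for all $t>0$.
\end{enumerate}
\end{PROP}

\begin{proof}
Expanding $(1-y^{-p})^{-1}$, we see that
$$\phi(y)\;=\;\int_0^\infty e^{-yt}\,t^{pa-1}\big(E_{p,pa}(t^p)-tE_{p,pa+1}(t^p)\big)\,dt,\qquad y>1.$$
So (3) means that $\phi$ is CM on $(1,\infty)$, and it implies (1) by Lemma \ref{Lphi}. Clearly (1) implies (2). Under (2), $\phi$ is the pointwise limit as $b\to0$ of the CM functions \eqref{g}, whence (3).
\end{proof}

It follows that $a_*(b,s)$ converges, as $b\to0$, to the least $a$ for which (3) holds. For $s=1/3$ we have $\phi(y)=y^{2-3a}/(y^2+y+1)$, and the problem is to find the least order of fractional integration which makes $e^{-t/2}\sin(\sqrt3\,t/2)$ non-negative. A closed formula for $a_*(b,s)$ would contain the value of this constant, and this is why we do not expect one.

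Theorem 3 describes the boundary within $\DD$ as a threshold in $a$. Granted the stability of $\GG$ under powers announced in \cite{Sj,WY}, it is also a threshold in $s$. For $1/2<a+b<1$ the admissible exponents then form a half-line $[s_*,\infty)$, and our results give $1-a-b<s_*\le1/2$ and $s_*\ge1/4$, the last inequality being strict if $4a+5b<4$.

\subsection{On the shape of the density}
Convolutions of $n$ exponential densities with a CM function were introduced by Simon \cite{Si}. They are the whale-shaped functions of order $n$, see Section 1.4 in \cite{KS}, and the removal of an exponential factor by a first order differential operator also appears in \cite{KS}. Combined with these results, Theorem 1 shows that for all $a,b,s>0$ and $j\ge0$, the $j$-th derivative of the density of $\Babs$ changes its sign exactly $\min(j,\lceil b\rceil-1)$ times on $(1,\infty)$.

For $b\in\NN$ the series \eqref{P} terminates. For example, when $b=2$ the only exponential summand in Theorem 1 has rate
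$$\tau_1\;=\;\Big(\frac{\Ga(1+(a+1)/s)}{\Ga(1+a/s)}\Big)^s.$$

\end{document}
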